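# Random cycles of interval maps: non-Markov systems, ergodic noise, and coexisting equilibrium states

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

For a random composition $T^n_\omega$ of maps of $X=[0,1]$, put
$$E_n(x)=\frac1n\sum_{j<n}\delta_{T^j_\omega x},\qquad \Xi_n=\sum_{T^n_\omega x=x}|(T^n_\omega)'x|^{-1}\,\delta_{E_n(x)},$$
and let $Z_n$ be the total mass of $\Xi_n$.

Suzuki and Takahasi [ST1, Theorem A] proved that $\Xi_n/Z_n\to\delta_\lambda$ almost surely, for a stationary measure $\lambda$, under four assumptions:

- finitely many maps are chosen i.i.d.;
- each has finitely many $C^{1+\tau}$ branches, with $|T'|>1$ off a finite set;
- the maps have a joint mixing Markov structure;
- the geometric potential has a unique equilibrium state.

Their estimate of the mass is $Z_n=e^{o(n)}$. Without uniqueness, they show only that accumulation points of the mean of $\Xi_n/Z_n$ come from equilibrium states. They propose dependent noise, contracting parts and uncountable families as further problems. In [ST2] they prove the same convergence for i.i.d. compositions of the Gauss and Rényi maps. To my knowledge these are the best previous results on this question.

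This paper proves two theorems which together contain both convergence results.

- **Theorem 1** needs no Markov structure. It allows arbitrary ergodic noise, uncountably many maps, countably many branches and contraction, provided there is expansion on average. It gives $Z_n=1+O(e^{-cn})$ and compares cycles with typical orbits in total variation.
- **Theorem 2** treats Markov maps with common neutral points, under ergodic noise and without uniqueness of the equilibrium state. Under a distortion condition it determines which combination of equilibrium states the cycles select. For Liverani–Saussol–Vaienti maps in the case left open in [ST1], the limit is $\frac12\delta_{\delta_0}+\frac12\delta_\lambda$.

Theorem 2 keeps the Markov assumption. When there is no absolutely continuous invariant probability, it does not determine how mass is shared between several neutral points. I do not treat the annealed or large deviation statements of [ST1, ST2].

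## 2. Statements

**Maps.** A *map* $T$ consists of at most countably many disjoint open intervals $W_a\subset X$ of total length 1, and a $C^1$ diffeomorphism of each $W_a$ onto a subinterval of $X$. Let $\psi_a$ be the inverse branch. Put $g_a=|\psi_a'|$ on $T(W_a)$ and $g_a=0$ elsewhere, so that $\int g_a=|W_a|$. Put
$$L_af=g_a\cdot f\circ\psi_a,\qquad L_T=\sum_aL_a.$$
Compositions are again maps. If branch $a$ is followed by branch $b$, then $g_{ab}=L_bg_a$.

**Noise.** Let $\theta$ be an invertible ergodic transformation of $(\Omega,\mathbb P)$; one-sided noise is covered by its natural extension. Let $T_\omega$ and its branch intervals depend measurably on $\omega$. Write
$$T_{s,t}=T_{\theta^{t-1}\omega}\circ\dots\circ T_{\theta^s\omega},\qquad L_{s,t}=L_{T_{s,t}}.$$
The branch intervals of $T_{s,t}$ form the set $\mathcal W(s,t)$ of *cylinders* of depth $t-s$.

An *acip* is a measurable family of probability densities with $L_{T_\omega}h_\omega=h_{\theta\omega}$. We write $h_t=h_{\theta^t\omega}$, $\mu_t=h_t\,dx$ and $\lambda=\int\mu_0\,d\mathbb P$.

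**Cycles.** A *cycle* of period $n$ is a pair $(W,x)$ with $W\in\mathcal W(0,n)$ and $x\in\overline W$, such that the continuous extension of $T_{0,n}|_W$ fixes $x$. Its weight $|T_{0,n}'x|^{-1}$ and its orbit are computed as limits from $W$. It is *interior* if $x\in W$, and a *boundary cycle* otherwise.

The sum $\Xi_n$ runs over cycles. Any set of boundary cycles may be omitted, to accommodate different endpoint conventions. For $W\in\mathcal W(s,t)$ with $0\le s<t\le n$, let $\zeta_n(W)$ be the total weight of the cycles that follow the branches of $W$ during $[s,t)$.

### Expansion on average

Fix $p\in[1,\infty)$, with conjugate exponent $q$. For $f:\mathbb R\to\mathbb R$ vanishing outside $(0,1)$, let
$$\|f\|=\sup_{x_0<\dots<x_N}\Big(\sum_i|f(x_i)-f(x_{i-1})|^p\Big)^{1/p}.$$
This is finite for functions of bounded variation and for piecewise $1/p$-Hölder functions. Put $V(T)=\sum_a\|g_a\|\ge1$ and $G(T)=\sup|T'|^{-1}$. We assume:

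- **(H1)** $\int\log V(T_\omega)\,d\mathbb P<\infty$.
- **(H2)** $\int\log G(T_{0,r})\,d\mathbb P<0$ for some $r\ge1$.
- **(H3)** For a.e. $\omega$ and all nonempty open intervals $I,J\subset X$, there is $n$ with $\mathrm{Leb}(T_{0,n}I\cap T_{0,n}J)>0$.

**Theorem 1.** *Under (H1)–(H3) there is a unique acip, and there is $c>0$ such that the following hold almost surely.*

*(a) $\Xi_n\to\delta_\lambda$ weakly, and $Z_n=1+O(e^{-cn})$.*

*(b) For large $n$, uniformly in $1\le m<n$ and $1\le k<n/2$,*
$$\sum_{W\in\mathcal W(0,m)}|\zeta_n(W)-\mu_n(W)|\le e^{o(n)-c\min(m,n-m)},\tag{1}$$
$$\sum_{W\in\mathcal W(k,n-k)}|\zeta_n(W)-\mu_k(W)|\le e^{o(n)-ck}.\tag{2}$$

*(c) For finitely many maps chosen i.i.d., $e^{o(n)}$ can be replaced by $n^A$ for a constant $A$. The Birkhoff sums of a Hölder function, taken under the normalized cycle weights and under $\mu_0$, can then be coupled to differ by $O(\log n)$ with probability $1-O(1/n)$.*

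In case (c), every quenched central limit theorem for such sums therefore holds for cycles too, with the same centring and variance.

### Neutral points

Let $\mathcal Q$ be a partition of $X$ into finitely many open intervals, apart from their endpoint set $\partial\mathcal Q$. Let $\mathcal T$ be a family of maps, compact for $C^1$ convergence of inverse branches. Assume, for fixed $K,\tau,n_0$:

- **(M1)** Each $W_a$ lies in an element of $\mathcal Q$, and $T(W_a)\in\mathcal Q$.
- **(M2)** $K^{-1}\le|\psi_a'|\le1$, with $|\psi_a'|=1$ at only finitely many points, and $\log|\psi'_a|$ is $\tau$-Hölder with constant $K$.
- **(M3)** For all $Q,Q'\in\mathcal Q$, every composition of $n_0$ maps from $\mathcal T$ has a branch inside $Q$ with image $Q'$.

Let $\mathbb P$ be any ergodic shift-invariant probability on $\Omega=\mathcal T^{\mathbb Z}$. For part (a) below we also assume:

- **(D)** For each $Q\in\mathcal Q$, the functions $\log g_w$ are equicontinuous on compact subsets of $Q$, where $w$ ranges over all branches with image $Q$ of all compositions.

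Lemma 7.1 verifies (D) for the usual intermittent maps. An *edge cylinder* is a cylinder with an endpoint in $\partial\mathcal Q$. Let $e(s,t)$ be the largest length of an edge cylinder in $\mathcal W(s,t)$.

**Theorem 2.** *Assume (M1)–(M3).*

*(a) Under (D), an acip exists if and only if $\sum_k e(-k,0)<\infty$ almost surely. In that case it is unique, and almost surely the part of $\Xi_n$ carried by interior cycles converges weakly to $\delta_\lambda$. In particular, their total weight tends to 1.*

*(b) If no acip exists, then almost surely, for every $\varepsilon>0$, the cycles with $|T_{0,n}'x|\ge e^{\varepsilon n}$ carry an exponentially small fraction of $Z_n$.*

Here boundary cycles lie in $\partial\mathcal Q$, so there are at most $2\#\mathcal Q$ of them. Suppose they consist of common neutral fixed points $z_1,\dots,z_d$ and of cycles whose weight tends to zero. Then in case (a),
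$$Z_n\to d+1,\qquad \frac{\Xi_n}{Z_n}\to\frac1{d+1}\Big(\delta_\lambda+\sum_{i=1}^d\delta_{\delta_{z_i}}\Big).$$

### Consequences

The LSV map with parameter $\alpha$ equals $x(1+(2x)^\alpha)$ on $[0,\frac12)$ and $2x-1$ on $[\frac12,1]$; see [LSV].

**Corollary 3.** *Compose LSV maps whose parameters form a stationary ergodic sequence in a compact subset of $(0,\infty)$.*

- *If $\mathbb P(\alpha<1)>0$, there is a unique acip, and almost surely $Z_n\to2$ and $\Xi_n/Z_n\to\frac12\delta_{\delta_0}+\frac12\delta_\lambda$.*
- *Otherwise $\Xi_n/Z_n\to\delta_{\delta_0}$ almost surely.*

**Corollary 4.** *Theorem 1 applies to:*

1. *the maps $\beta_\omega x\bmod 1$ under any ergodic noise with $\log\beta\in L^1$ and $\int\log\beta\,d\mathbb P>0$;*
2. *i.i.d. greedy and lazy $\beta$-maps for every non-integer $\beta>1$, whereas [ST1] requires a finite greedy expansion of 1;*
3. *the Gauss and Rényi maps under any ergodic noise giving the Gauss map positive probability.*

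**Corollary 5.** *Theorems 1 and 2 imply [ST1, Theorem A].*

## 3. Three general lemmas

A positive function $C$ on $\Omega$ is *tempered* if $C_t:=C(\theta^t\omega)=e^{o(|t|)}$ almost surely. The first lemma is standard.

**Lemma 3.1.** *If $\log C-\log C\circ\theta$ has an integrable upper or lower bound, then $C$ is tempered. If $c(s,t)$ is a submultiplicative cocycle with $\log^+c(0,1)\in L^1$ and Kingman exponent less than $\gamma$, then $c(s,t)\le e^{o(n)+\gamma(t-s)}$ for $-n\le s\le t\le n$.*

*Proof.* By Birkhoff's theorem $t^{-1}\log C_t$ converges a.s. in $[-\infty,\infty]$ as $t\to\pm\infty$. It tends to zero in probability, which proves the first claim. For the second, take $C=\sup_{m\ge0}e^{-\gamma m}c(0,m)$ with $c(0,0)=1$, and use $C\le\max(1,e^{-\gamma}c(0,1))\,C\circ\theta$. ∎

A *grid* is a partition of $X$ into equal intervals.

**Lemma 3.2.** *Assume (H3). For a.e. $\omega$ there do not exist $u\in L^1$, $\delta>0$ and a grid with the following property: for all $t$ in a set of positive upper density, $L_{0,t}u\ge\delta$ on one grid interval and $L_{0,t}u\le-\delta$ on another.*

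*Proof.* Put $o_m=\min_{I,J}\int\min(L_{0,m}1_I,L_{0,m}1_J)$, the minimum being over grid intervals. This is nondecreasing in $m$ and eventually positive, so $\mathbb P(o_m>1/m)\to1$. For large $m$, infinitely many of the given times therefore satisfy $o_m(\theta^t\omega)>1/m$. At each of them, cancellation gives
$$\|L_{0,t+m}u\|_1\le\|L_{0,t}u\|_1-2\delta/m.$$
This is impossible for a nonnegative nonincreasing sequence. ∎

Given $\delta\in(0,\frac1{10})$ and a continuous $\varphi$ with $|\varphi|\le1$, call a cycle *bad* if $|\int\varphi\,dE_n-\int\varphi\,d\lambda|>10\delta$. To prove convergence to $\delta_\lambda$, it suffices to show that the total weight tends to 1 and that, for all $\delta,\varphi$, the weight of the bad cycles tends to 0.

**Lemma 3.3.** *Suppose an acip satisfies, almost surely,*
$$\|L_{0,t}f-h_t\|_1\to0\quad\text{for every probability density }f.\tag{3}$$
*Then it is the only acip.*

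*Suppose also that the cylinders in $\mathcal W(j,s)$, for $0\le j\le s-\delta n/4$ and $s\le n$, have length $o(1)$ uniformly. Let $k=\lfloor2\delta n\rfloor$ and $(1-2\delta)n\le s\le n$. Then almost surely the union $B_n$ of the cylinders in $\mathcal W(k,s)$ followed by bad cycles satisfies $\mu_k(B_n)\to0$.*

*Proof.* For another acip $h'$, the stationary sequence $\|h'_t-h_t\|_1$ tends to zero, so it vanishes. The normalized restriction of an acip to an invariant set of the skew product is again an acip. Hence the acip is ergodic, and $E_n(x)\to\lambda$ for $\mu_0$-a.e. $x$.

If $T_{0,k}x\in B_n$, the orbit of $x$ is within $o(1)$ of a bad cycle at all times in $[k,s-\delta n/4]$. The two averages of $\varphi$ differ by at most $8.5\delta+o(1)$. So for large $n$, $|\int\varphi\,dE_n(x)-\int\varphi\,d\lambda|>\delta$. The $\mu_0$-measure of such $x$ tends to zero. ∎

## 4. Proof of Theorem 1

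Let $\Theta(T)$ be the $\ell^q$ norm of the sequence $(\|g_a\|)_a$. Write $V(s,t)=V(T_{s,t})$, and similarly for $\Theta$ and $G$. Let $v(f;I)$ be the $p$-variation of $f$ on $I$. For disjoint intervals $I$, the $\ell^p$ norm of $(v(f;I))_I$ is at most $\|f\|$. Also $\sup|f|\le\|f\|$, and
$$\|L_af\|\le2\|g_a\|\,\|f1_{W_a}\|,\qquad \|f1_I\|\le v(f;I)+2\sup_I|f|\le3\|f\|.\tag{4}$$
Thus $6V$, $6\Theta$ and $G$ are submultiplicative. For a grid of $N$ intervals, Hölder's inequality gives
$$\sum_I|I|\operatorname{osc}_If\le N^{-1/p}\|f\|.\tag{5}$$

### Step 1. A trace inequality

Comparing periodic sums with transfer operators applied to cylinders is a classical idea, used by Ruelle and by Baladi and Keller [BK]. The version we need applies to two unrelated maps.

**Lemma 4.1.** *Let $S=B\circ A$ with $G(S)<1$. For a branch $a$ of $A$, let $\zeta(a)$ be the total weight of the cycles of $S$ whose cylinder lies in $W_a$. For any points $y_a\in W_a$,*
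$$\sum_a|\zeta(a)-L_Bg_a(y_a)|\le\Theta(A)V(B)+3V(A)\Theta(B).$$

*Proof.* Each cylinder $W_{ab}$ carries at most one cycle. Let $z_{ab}$ be its weight, or $0$ if there is none. We compare $z_{ab}$ with $g_{ab}(y_a)$.

For each $a$, at most two cylinders $W_{ab}$ share an endpoint with $W_a$. Each contributes at most $\sup g_{ab}\le\|g_a\|\Theta(B)$. Their total contribution is at most $2V(A)\Theta(B)$.

For every other cylinder, $\overline{W_{ab}}\subset W_a$, and we claim that
$$|z_{ab}-g_{ab}(y_a)|\le\operatorname{osc}_{W_a}g_{ab}.$$
If $S(W_{ab})\supset W_a$, there is an interior cycle $x\in W_a$, and $z_{ab}=g_{ab}(x)$. Otherwise $g_{ab}$ vanishes somewhere in $W_a$, and both numbers lie in $[0,\sup_{W_a}g_{ab}]$. The claim holds in both cases.

Since $g_{ab}=g_b\cdot g_a\circ\psi_b$,
$$\operatorname{osc}_{W_a}g_{ab}\le\|g_a\|\,v(g_b;W_a)+\|g_b\|\,v(g_a;W_b).$$
By Hölder's inequality, the first term sums over $a$ to at most $\Theta(A)\|g_b\|$. The second sums over $b$ to at most $\Theta(B)\|g_a\|$. Now sum over the remaining index. ∎

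### Step 2. A Lasota–Yorke inequality

Steps 2 and 3 adapt the good-block method of Buzzi [B], see also [AFGV], to $p$-variation as used by Keller [K]. We need estimates summed branch by branch and under (H3) alone, so we give proofs.

For any map $S$ with $V(S)<\infty$ there is a finite constant $K(S)$ with
$$\sum_a\|L_af\|\le12\,\Theta(S)\|f\|+K(S)\|f\|_1.\tag{6}$$
To see this, choose a finite set of branches outside which $\sum\|g_a\|\le\Theta(S)$. Outside that set, use (4). Inside it, use $\|f1_W\|\le3v(f;W)+2|W|^{-1}\int_W|f|$ and Hölder's inequality.

Let $\Lambda\ge0$ and $\vartheta$ be the exponents of $V(0,n)$ and $\Theta(0,n)$. By (H2), the exponent of $G$ is less than some $-\chi<0$. Telescoping the product that defines $g_w$, and using Lemma 3.1, we get for every branch $w$ of $T_{0,n}$
$$\|g_w\|\le2G(0,n)+\sum_{j<n}G(0,j)V(j,j+1)G(j+1,n)\le e^{o(n)-\chi n}.$$
Since $\Theta\le(\sup_w\|g_w\|)^{1/p}V^{1/q}$, it follows that $\vartheta\le-\chi/p+\Lambda/q$.

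Fix real numbers $\gamma>\gamma'>\vartheta$. Choose $r$, and then $K_0$, so that the set
$$\Gamma=\{12\Theta(-r,0)\le e^{\gamma'r},\ K(T_{-r,0})\le K_0\}$$
has probability so close to 1 that
$$b=\gamma'+1_{\Gamma^c}\big(\log(6V(-1,0))+|\gamma'|\big)$$
has mean less than $\gamma$. Put $b_j=b(\theta^j\omega)$ and $U_{s,t}=\sum_w\|L_wf\|$, the sum being over the branches of $T_{s,t}$.

Note that $\sum_w\|L_wf\|_1=\|f\|_1$. Hence, for $j\ge s+r$, (6) and (4) give
$$U_{s,j}\le\begin{cases}e^{b_{j-r+1}+\dots+b_j}\,U_{s,j-r}+K_0\|f\|_1&\text{if }\theta^j\omega\in\Gamma,\\ e^{b_j}\,U_{s,j-1}&\text{otherwise.}\end{cases}$$
For $j<s+r$ we have $U_{s,j}\le\|f\|\prod_{s\le i<s+r}6V(i,i+1)$.

The function $D=\sup_{m\ge0}\exp\sum_{-m<j\le0}(b_j-\gamma)$ is finite by Birkhoff's theorem and tempered by Lemma 3.1. Iterating backwards from $t$ therefore gives a tempered $C$ with
$$U_{s,t}\le C_t\Big(C_se^{\gamma(t-s)}\|f\|+\|f\|_1\sum_{i=0}^{t-s}e^{\gamma i}\Big).$$

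For $f=\mathbf 1:=1_{(0,1)}$ we have $U_{s,t}=V(s,t)$. So $\Lambda\le\max(0,\vartheta)$. Together with $\vartheta\le-\chi/p+\Lambda/q$, this forces $\Lambda=0$ and $\vartheta<0$.

We may therefore take $\gamma=-\kappa<0$. After enlarging $C$, we obtain
$$\|L_{s,t}f\|\le U_{s,t}\le C_t\big(C_se^{-\kappa(t-s)}\|f\|+\|f\|_1\big),\qquad C\ge1,\tag{7}$$
and, for $0\le s<t\le n$,
$$V(s,t)\le e^{o(n)},\qquad G(s,t)\le\Theta(s,t)\le e^{o(n)-\kappa(t-s)}.\tag{8}$$
We have not used (H3) so far.

### Step 3. Exponential loss of memory

Let $\int u=0$ and $\|u\|<\infty$. By (7), $\|L_{0,t}u\|$ is bounded on a set of times of positive density. Suppose $\|L_{0,t}u\|_1\ge d>0$ for all $t$. The positive and negative parts then each have integral at least $d/2$. By (5), a fine enough grid has the property excluded by Lemma 3.2, with $\delta=d/4$. Hence $\|L_{0,t}u\|_1\to0$.

It follows that
$$\eta_m=\inf_N\Big(N^{-1/p}+\sum_I\|L_{0,m}(1_I-|I|\mathbf 1)\|_1\Big)$$
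decreases to zero a.s., where $I$ runs over the grid of $N$ intervals. Averaging $u$ on the grid and using (5) gives $\|L_{0,m}u\|_1\le\eta_m\|u\|$ whenever $\int u=0$.

Choose $A$ and $m$ so that $\Gamma'=\{C\le A,\ \eta_m\le1/(4A)\}$ has positive measure and $2A^4e^{-\kappa m}\le\frac14$. Let $t_0<t_1<t_2$ be visits to $\Gamma'$ with gaps at least $m$, and let $\int u=0$. Then (7) gives $\|L_{t_0,t_1}u\|\le2A^2\|u\|$, and a second application gives
$$\|L_{t_0,t_2}u\|\le A\Big(2A^3e^{-\kappa m}+\frac1{4A}\Big)\|u\|\le\tfrac12\|u\|.$$

Each interval $[s,t]\subset[-n,n]$ contains $\mathbb P(\Gamma')(t-s)+o(n)$ visits, uniformly in $s,t$. Use every $m$-th visit, and apply (7) to the two end segments. The norm $\Delta(s,t)$ of $L_{s,t}$ on functions of zero integral then satisfies, for some $c>0$,
$$\Delta(s,t)\le e^{o(n)-c(t-s)}\qquad(-n\le s\le t\le n).\tag{9}$$

Consequently $L_{-n,0}\mathbf 1$ converges in norm. Its limit is an acip, and $\|h_t\|\le C_t$ by (7). Property (3) follows from (9) and the density of step functions in $L^1$.

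### Step 4. Conclusion

Apply Lemma 4.1 to $T_{0,m}$ and $T_{m,n}$, with $n$ so large that $G(0,n)<1$. We have
$$L_{m,n}g_a-|W_a|h_n=L_{m,n}(g_a-|W_a|h_m),$$
and the argument on the right has zero integral. Averaging each $y_a$ over $W_a$, we bound the left side of (1) by
$$\Theta(0,m)V(m,n)+3V(0,m)\Theta(m,n)+\Delta(m,n)\big(V(0,m)+C_m\big).$$
Now (8) and (9) prove (1). Taking $m=\lfloor n/2\rfloor$ gives $Z_n=1+O(e^{-cn})$, after decreasing $c$.

Next take $m=n-k$ and forget the first $k$ branches. The images of $\mu_n$ and $\mu_0$ under $T_{0,k}$ differ in $L^1$ by at most $\Delta(0,k)(C_n+C_0)$. This proves (2).

By (8), Lemma 3.3 applies. With $k=\lfloor2\delta n\rfloor$ and $s=n-k$, (2) shows that bad cycles have weight $o(1)$. This proves (a).

For (c), let $c(s,t)$ be $6\Theta(s,t)$ or $\Delta(s,t)$. Its exponent is negative, so $\mathbb E\,c(0,r)^\sigma<1$ for some $r$ and some small $\sigma>0$. By independence, $\mathbb E\,c(s,t)^\sigma$ decays exponentially in $t-s$. Markov's inequality and Borel–Cantelli then give $c(s,t)\le n^Ae^{-c'(t-s)}$ for all $0\le s<t\le n$ and all large $n$.

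The $b_j$ of Step 2 are now bounded and $r$-dependent, with mean less than $\gamma$. Hölder's inequality over residue classes modulo $r$ shows that $\mathbb E\exp\big(\sigma\sum_{j=1}^m(b_j-\gamma)\big)$ decays exponentially for small $\sigma$. So $\mathbb ED^\sigma<\infty$. Hence $C_t$ and $V(s,t)$ are almost surely bounded by a power of $n$. The estimates above now hold with a power of $n$ in place of $e^{o(n)}$.

Finally, take $k$ to be a large multiple of $\log n$ and couple the branches during $[k,n-k)$ by (2). Coupled orbits are within $G(j,n-k)\le n^Ae^{-c'(n-k-j)}$ of each other at each time $j\in[k,n-k)$. Their Hölder Birkhoff sums therefore differ by $O(\log n)$. ∎

## 5. Proof of Theorem 2(a)

### Preliminaries

By (M2), the number of branches is bounded and inverse branches strictly decrease distances. By compactness, they contract all intervals of length at least $\delta$ by a factor depending only on $\delta$. So cylinders shrink uniformly with their depth. With (M3), this gives (H3). It also gives, uniformly over branches $w$ of depth $n$,
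$$|W_w|\ge K^{-n}\min|Q|,\qquad g_w=e^{o(n)}|W_w|\ \text{ on the image of }W_w.\tag{10}$$
These facts do not use (D).

Let $N(s,t)$ be the union of the edge cylinders in $\mathcal W(s,t)$, and put
$$Y_\ell=\{x:\operatorname{dist}(x,\partial\mathcal Q)\ge K^{-\ell}\min|Q|\}.$$
This compact set contains every non-edge cylinder of depth $\ell$. Edge cylinders map onto edge cylinders, so $e(s,t+1)\le e(s,t)\le e(s+1,t)$.

Fix $r\ge2$ so large that cylinders of depth $r-1$ are shorter than every $Q$, and every composition of $r$ maps has more than $2\#\mathcal Q$ branches onto each $Q$. For an orbit $(x_i)$ avoiding branch endpoints, and for $t\ge i+r$,
$$x_{i+1}\in N(i+1,t)\ \text{ and }\ x_i\notin N(i,t)\quad\Longrightarrow\quad x_i\in Y_r.\tag{11}$$
Indeed, otherwise the depth-$r$ cylinder of $x_i$ has an endpoint $z\in\partial\mathcal Q$. The image of $z$ is the only endpoint in $\partial\mathcal Q$ of the depth-$(r-1)$ cylinder of $x_{i+1}$. It is therefore an endpoint of the cylinder of $x_{i+1}$ in $\mathcal W(i+1,t)$. Pulling back gives $x_i\in N(i,t)$.

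Call a probability density *regular* if it is a finite positive combination of functions $g_w$ and $1_Q$. Every $L_T$ preserves regular densities. By (D), they are uniformly bounded and equicontinuous on each $Y_\ell$. In particular $g_w\le C|W_w|$ on $Y_r$.

In this section $C$ denotes constants depending only on $\mathcal T$. Put
$$R_\ell(\omega)=\sum_{i\le0}e(i,\ell).$$

**Lemma 5.1.** *For any sequence of maps from $\mathcal T$, any regular density $f$, any $i_0\le s$ and any $\ell\ge r$,*
$$\int_{N(s,s+\ell)}L_{i_0,s}f\le\int_{N(i_0,s+\ell)}f+C\sum_{i_0<i\le s}e(i,s+\ell).$$

*Proof.* Split according to the first $i\ge i_0$ with $x_i\in N(i,s+\ell)$. If $i>i_0$, then $x_{i-1}\in Y_r$ by (11). On $Y_r$ the density at time $i-1$ is at most $C$. The one-step preimage of $N(i,s+\ell)$ has length at most $Ce(i,s+\ell)$. ∎

**Lemma 5.2.** *An acip exists if and only if $\sum_ke(-k,0)<\infty$ a.s. In that case, almost surely, $R_\ell\downarrow0$, $n\,e(0,n)\to0$, and (3) holds.*

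*Proof.* Assume summability. Then $R_\ell\downarrow0$ by dominated convergence. The densities $L_{-k,0}\mathbf 1$ are uniformly bounded on $Y_\ell$. By Lemma 5.1, their mass outside $Y_\ell$ is at most $\min(1,CR_\ell)$. So they are uniformly integrable for $\mathbb P\times\mathrm{Leb}$, and a weak limit of their Cesàro means is an acip.

Conversely, let $h$ be an acip. Average $h_{-k}$ on each cylinder of $\mathcal W(-k,0)$ and apply $L_{-k,0}$. The resulting densities are regular. They converge to $h_0$ in $L^1(\mathbb P\times\mathrm{Leb})$, by stationarity and the shrinking of cylinders. By Arzelà–Ascoli, $h_0$ is a.s. continuous on each $Q$, and so is bounded below on some cylinder. By (M3) and stationarity, $c_t:=\operatorname{ess\,inf}h_t\in(0,1]$ almost surely.

For $i<-r$, let $F_i$ be the event that $x_i\notin N(i,0)$ and $x_{i+r}\in N(i+r,0)$. By the choice of $r$, the largest edge cylinder in $\mathcal W(i+r,0)$ has a non-edge preimage in $\mathcal W(i,0)$. Thus $\mu_i(F_i)\ge c_iK^{-r}e(i+r,0)$.

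Once $x_j\in N(j,0)$, the same holds at all later negative times. So an orbit belongs to at most $r$ of the events $F_i$. Therefore
$$\sum_{k\ge1}c_{-k-r}\,e(-k,0)\le rK^r.\tag{12}$$
The numbers $e(-k,0)$ decrease, and the partial sums of $c_{-k-r}$ grow linearly by Birkhoff's theorem. Summation by parts gives $\sum_ke(-k,0)<\infty$.

Integrating (12) and using stationarity gives $\mathbb E\big[c_{-r}\sum_ke(0,k)\big]<\infty$. The decreasing sequence $e(0,k)$ is thus a.s. summable, so $n\,e(0,n)\to0$.

It remains to prove (3). Let $f$ be the normalized indicator of a cylinder at time 0, and put $u_t=L_{0,t}(f-\mathbf 1)$. For large $t$, $u_t$ is a difference of regular densities. Also $|u_t|\le(\sup f)L_{0,t}\mathbf 1$.

Suppose $\|u_t\|_1\ge d>0$ for all $t$. By Lemma 5.1, for large $\ell$ we have $\int_{X\setminus Y_\ell}|u_t|\le d/4$ on a set of times of positive density. At those times $u_t$ takes values $\ge d/4$ and $\le-d/4$ on $Y_\ell$. Equicontinuity on $Y_{\ell+1}$ then contradicts Lemma 3.2.

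So $\|u_t\|_1\to0$. By approximation, this holds for every density $f$, including $h_0$. This gives (3). ∎

### Closing up the noise

Assume from now on that the acip exists. For each $n$, a tilde refers to the $n$-periodic sequence of maps that agrees with $\omega$ on $[0,n)$. Fix $\delta\in(0,\frac1{10})$ and put $k=\lfloor2\delta n\rfloor$.

For fixed $\ell$ and $\delta n\le t\le n-\ell$, monotonicity of $e$ and Lemma 5.2 give
$$\sum_{-n\le i\le t}\tilde e(i,t+\ell)\le R_\ell(\theta^t\omega)+n\,e(0,\lfloor\delta n\rfloor)=R_\ell(\theta^t\omega)+o(1).\tag{13}$$

**Lemma 5.3.** *Almost surely, for each $B>0$, we have $\|\tilde L_{i,k}f-h_k\|_1\to0$ uniformly over $-n\le i\le0$ and regular densities $f\le B$.*

*Proof.* Given $\varepsilon>0$, choose $\ell\ge r$ with $\mathbb P(R_\ell\le\varepsilon)>\frac34$. By equicontinuity there is a grid such that every regular density $f$ is within $\varepsilon+2\int_{X\setminus Y_\ell}f$, in $L^1$, of a convex combination of the densities $1_I/|I|$.

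By (3), choose $m$ so that with probability greater than $\frac34$,
$$\|L_{0,m}(1_I/|I|)-h_m\|_1\le\varepsilon\quad\text{for every grid interval }I.$$
For large $n$, some $t\in[\delta n,\frac32\delta n]$ has $\theta^t\omega$ in both events.

By Lemma 5.1 and (13), the regular density $\tilde L_{i,t}f$ has mass at most $C\varepsilon+o(1)$ outside $Y_\ell$. Hence $\|\tilde L_{i,t+m}f-h_{t+m}\|_1\le C\varepsilon+o(1)$. This distance does not increase between times $t+m$ and $k$. ∎

### Counting the cycles

An interior cycle is an $n$-periodic orbit $(x_i)_{i\in\mathbb Z}$ of the periodic sequence. For every $i$, its weight equals $g_w(x_i)$, where $w$ is its word of branches during $[i,i+n)$. So we may start the cycle at a time of our choice.

Fix $\varepsilon>0$. Choose $\ell\ge r$ so that the event
$$\{R_\ell\le\varepsilon,\ \mu_0(N(0,\ell+r))\le\varepsilon\}$$
has positive probability. For large $n$, pick $s\in[(1-2\delta)n,(1-\delta)n]$ with $\theta^s\omega$ in this event. Put $t=s+\ell+r$.

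**Cycles with $x_s\in N(s,t)$.** First, no interior cycle has $x_i\in\tilde N(i,i+n+r)$. If one did, let $z\in\partial\mathcal Q$ be the endpoint of that cylinder. After $n$ steps the cylinder becomes the depth-$r$ cylinder of $x_{i+n}=x_i$, whose only endpoint in $\partial\mathcal Q$ is $z$. The inverse branch would then fix both $z$ and $x_i$, which is impossible.

So there is a least $i\le s$ with $x_i\in\tilde N(i,t)$, and it satisfies $i-1+n\ge s+\ell$. By (11), $x_{i-1}\in Y_r$. The weight is therefore at most $C|W_w|$, where $w$ is the word during $[i-1,i-1+n)$.

For fixed $i$, these cylinders $W_w$ are disjoint and lie in the one-step preimage of $\tilde N(i,s+\ell)$. By (13), the total weight of these cycles is at most $C\varepsilon+o(1)$.

**The remaining cycles.** By (D), fix $\ell'\ge\ell+r$, independent of $n$, with the following property. On each $W\in\mathcal W(s,s+\ell')$ outside $N(s,t)$, every $\log g_w$ that is defined there oscillates by at most $\varepsilon$. This is possible because these cylinders lie in $Y_{\ell+r}$. Their number is bounded in $n$, and their lengths are bounded below.

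Fix such a $W$, with $\overline W\subset Q$. The cycles with $x_s\in W$ correspond bijectively to the branches $w$ of $\tilde T_{s-n,s}$ with $W_w\subset W$ and image $Q$. The weight of each is within a factor $e^{\pm\varepsilon}$ of $|W|^{-1}\int_Wg_w$. So their total weight is within that factor of
$$\int_W\tilde L_{s-n,s}(1_W/|W|).$$

After $\ell'$ steps, $1_W/|W|$ becomes a regular density bounded independently of $n$. Lemma 5.3 therefore gives
$$\|\tilde L_{s-n,k}(1_W/|W|)-h_k\|_1\to0.\tag{14}$$
Since $k\le s$, the integral above equals $\mu_s(W)+o(1)$. Summing over $W$ and adding the first class, the interior cycles have total weight $1+O(\varepsilon)+o(1)$.

Let $B_n$ be as in Lemma 3.3. Each bad cycle with $x_s\in W$ has weight at most $e^\varepsilon|W_w|/|W|$. By (14), their total weight is at most
$$e^\varepsilon\int_{B_n}\tilde L_{s-n,k}(1_W/|W|)=e^\varepsilon\mu_k(B_n)+o(1)=o(1).$$
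Thus the bad interior cycles have weight at most $C\varepsilon+o(1)$. Letting $\varepsilon\to0$ completes the proof. ∎

## 6. Proof of Theorem 2(b)

Let $\Sigma$ be the compact space of pairs $(\omega,(a_j)_{j\in\mathbb Z})$, where $(a_j)$ is an admissible sequence of branches. Let $\sigma$ be the shift. The future $a_0a_1\cdots$ determines a point $x$ continuously.

For a $\sigma$-invariant probability $\nu$ with marginal $\mathbb P$, put
$$\chi(\nu)=\int\log|T_\omega'x|\,d\nu,\qquad H(\nu)=H_\nu(a_0\mid\omega,a_{-1},a_{-2},\dots),$$
where the derivative is taken on branch $a_0$. The function $\chi$ is continuous. The relative entropy $H$ is upper semicontinuous, since it is an infimum of conditional entropies of finite partitions with null boundaries.

The relativised variational principle [LW] states that, for a factor map of compact systems and a continuous potential, the $\mathbb P$-average of the fibre pressure equals the supremum of relative entropy plus the integral of the potential, over invariant lifts of $\mathbb P$. By (10), here it reads
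$$\Pi(t):=\limsup_n\frac1n\log\sum_{W\in\mathcal W(0,n)}|W|^t=\sup_\nu\big(H(\nu)-t\chi(\nu)\big)\quad\text{a.s.}$$
Since $\Pi(1)=0$, we always have $H\le\chi$.

**Claim.** *If there is no acip, then for each $\varepsilon>0$ there is $t\in(0,1)$ with $\Pi(t)<\varepsilon(1-t)$.*

Suppose not. Choose $\nu_t$ with $H(\nu_t)-t\chi(\nu_t)\ge\varepsilon(1-t)/2$. Then $\chi(\nu_t)\ge\varepsilon/2$, and any limit as $t\uparrow1$ has $H=\chi>0$. So does one of its ergodic components, which we call $\nu$. We show that $\nu$ gives an acip, following Ledrappier's argument [L].

Let $W_k$ and $g_k$ be the cylinder and the function $g_w$ of the word $a_{-k}\cdots a_{-1}$. For $\nu$-a.e. point, $|W_k|=e^{-k\chi+o(k)}$. The oscillation of $\log(g_{k+1}/g_k)$ is at most $K|W_k|^\tau$, which is summable. Hence $g_k/|W_k|$ converges uniformly to a probability density $\rho$ on the image of $a_{-1}$. This density is bounded above and below, and depends only on $\omega$ and the past.

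Put $\pi=\int_{W_{a_0}}\rho=\lim_k|W_{a_{-k}\cdots a_0}|/|W_k|$. Telescoping gives
$$\prod_{j<n}\pi\circ\sigma^j=\int_{W_{a_0\cdots a_{n-1}}}\rho=e^{-n\chi+o(n)}.$$
By Birkhoff's theorem, $-\int\log\pi\,d\nu=\chi=H$.

The equality case of Gibbs' inequality now shows that the conditional law of $a_0$, given $\omega$ and the past, is $a\mapsto\int_{W_a}\rho$. By invariance and the last display, the conditional law of $x$ is $\rho\,dx$. Averaging over the past gives an acip. This proves the claim.

Take $t$ from the claim. Each cylinder carries at most one cycle. By (10), the cycles of weight at most $e^{-\varepsilon n}$ have total weight at most
$$e^{-(1-t)\varepsilon n+o(n)}\sum_{W\in\mathcal W(0,n)}|W|^t,$$
which is exponentially small.

It remains to see that $Z_n\ge e^{-o(n)}$. Fix a non-edge cylinder $W\in\mathcal W(0,r)$, contained in $Q$. By (M3), each $W'\in\mathcal W(0,n-n_0)$ inside $W$ contains a depth-$n$ cylinder with image $Q$. That cylinder carries an interior cycle of weight at least $e^{-o(n)}|W'|$. Summing over $W'$ gives the bound. ∎

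## 7. Distortion, and proofs of the corollaries

**Lemma 7.1.** *Assume (M1)–(M3). Let $P$ be a set of one-sided endpoints of intervals in $\mathcal Q$, each fixed by every map. Suppose that:*

- *outside each neighbourhood of $P$, $|T'|$ is bounded away from 1 uniformly in $T$;*
- *in the coordinate $u=|x-z|$ at each $z\in P$, all maps are $C^2$ on a fixed interval $(0,u_0)$ and satisfy $u^2|T''(u)|\le C\,(uT'(u)-T(u))$ there.*

*Then (D) holds.*

Since $uT'-T=\int_0^uvT''(v)\,dv$, the second condition holds whenever $T''(u)\asymp u^{\alpha-1}$ uniformly, with $\alpha$ in a compact subset of $(0,\infty)$.

*Proof.* Shrink $u_0$ so that the neighbourhoods $(0,u_0)$ are disjoint and each lies in one branch of every map.

Compositions of the inverse branches fixing $z$ satisfy $|(\log g)'(y)|\le C/y$ on $(0,u_0)$. This follows by induction: with $y=T(u)\le uT'(u)$,
$$\frac{|T''|}{T'^2}+\frac C{uT'}\le\frac{C(uT'-T)}{uT'\,T}+\frac C{uT'}=\frac Cy.$$

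Let $Y\subset Q$ be compact. Choose $u_1<u_0/(2K)$ so that the $u_1$-neighbourhood $U$ of $P$ misses $Y$. Take $y,y'\in Y$ with $|y-y'|<u_1/2$, and follow their backward orbits $y_j,y_j'$ along a word $w$. Cut the word at the times when $y_j\notin U$.

Each piece is a possibly empty run of inverse branches fixing one $z\in P$, started at $u\in[u_1,Ku_1]$, followed by at most one further step. It changes the difference of $\log g$ by at most $C_Y|y_j-y_j'|^\tau$, where $j$ is its starting time.

The last step of each completed piece lands at distance at least $u_1/2$ from $P$, so it contracts by a uniform factor less than 1. Summing a geometric series gives $|\log g_w(y)-\log g_w(y')|\le C_Y'|y-y'|^\tau$. ∎

**Proof of Corollary 3.** Conditions (M1)–(M3) hold with $\mathcal Q=\{(0,1)\}$. On the left branch, $u^2T''=(1+\alpha)(uT'-T)$, so (D) holds by Lemma 7.1.

The left inverse branch $\psi_\alpha$ is increasing in $\alpha$ and lies below the identity. It satisfies the standard estimate $\psi_\alpha^N(1)\asymp N^{-1/\alpha}$.

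If $\mathbb P(\alpha\le\alpha_0)>0$ for some $\alpha_0<1$, Birkhoff's theorem gives $e(-k,0)=O(k^{-1/\alpha_0})$. So Theorem 2(a) applies. The boundary cycles are $0$, with weight $1$, and $1$, with weight $2^{-n}$. Hence $\Xi_n\to\delta_{\delta_0}+\delta_\lambda$.

If $\alpha\ge1$ a.s., then $e(-k,0)\ge\psi_1^k(1)\asymp1/k$, so there is no acip. By Theorem 2(b), almost all the normalized weight lies on cycles with arbitrarily small Lyapunov exponent. Since $\log T'$ is uniformly positive away from $0$, their empirical measures are close to $\delta_0$. ∎

**Proof of Corollary 4.** Take $p=1$.

1. We have $V\le2+2/\beta$ and $G=1/\beta$, so (H1) and (H2) hold. The images of any interval eventually contain a discontinuity, since otherwise their lengths would be unbounded. All later images contain a right neighbourhood of $0$. This gives (H3).

2. After rescaling the interval, (H1) and (H2) are immediate. Given $I,J$, inequalities (5) and (7) provide a grid such that, for infinitely many $t$, each of $T_{0,t}I$ and $T_{0,t}J$ contains a grid interval. As in item 1, there is $m$ such that $m$ greedy steps make any two grid intervals overlap. The successive times $t$ are stopping times, so almost surely one of them is followed by $m$ greedy steps. This gives (H3). Endpoint conventions affect only $O(n)$ fixed points, each of weight $\beta^{-n}$.

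3. Both maps have $g_a(y)=(a+y)^{-2}$ on $(0,1)$ for $a\ge1$, so (H1) holds and $G\le1$. If the second of two maps is the Gauss map, then $g_{ab}(y)=(a(b+y)+1)^{-2}\le\frac14$. This gives (H2). All branches are onto and cylinders shrink, which gives (H3). ∎

**Proof of Corollary 5.** In the setting of [ST1, Theorem A], let $\mathcal Q$ be the partition cut out by the endpoints of all branch images. Subdivide each branch by the preimages of these points. Their Markov and mixing conditions (A1), (A2) then give (M1)–(M3).

Their condition (A3), as used in [ST1], says that each fixed point is coded by a periodic word with the same weight. So their fixed points are our cycles, with some boundary cycles omitted.

Their free energy has maximum zero. For a measure whose noise marginal is the given Bernoulli measure, it equals $H-\chi$, by the Abramov–Rokhlin formula. Two kinds of such measures are therefore equilibrium states:

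- any measure with $\chi=0$;
- the measure given by an acip, since $H=\chi$ by Rokhlin's formula.

Let $\lambda_*$ be the projection to $X$ of their unique equilibrium state.

*Suppose some finite composition has $G<1$.* Then (H1)–(H3) hold with $p=1/\tau$. Theorem 1 gives $\Xi_n\to\delta_\lambda$, and uniqueness of the equilibrium state gives $\lambda=\lambda_*$.

*Suppose every finite composition has $G=1$.* Over a generic $\omega$ there are then one-sided orbits of every length along which $|T'|=1$. A limit of their empirical measures on the shift space has $\chi=0$, so it is the equilibrium state. Its projection to $X$ has finite support, so no acip exists.

By Theorem 2(b), there are $\varepsilon_n\to0$ such that cycles with exponent at most $\varepsilon_n$ carry a fraction $1-o(1)$ of the weight. Every limit of the empirical measures of such cycles on the shift space has the Bernoulli marginal and $\chi=0$. It is therefore the equilibrium state. Hence $\Xi_n/Z_n\to\delta_{\lambda_*}$. ∎
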